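\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\THH}{\mathsf{THH}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tor}{Tor}
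\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Criteria for the stability of Loday constructions and for their splitting on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{torus homology, higher Hochschild homology, stability, connections, truncated polynomial algebras}
\subjclass[2020]{Primary 55P43; Secondary 13D03}

\begin{abstract}
We show that a connective commutative algebra spectrum is multiplicatively stable on connected spaces if and only if all its Loday constructions on such spaces admit a comultiplication, and that its torus homology splits in every dimension once it splits in dimension two. For flat algebras of finite type this splitting characterizes the local complete intersections whose module of differentials admits a connection. For hypersurfaces it is equivalent to stability. In particular, for $m\geq 2$ the algebra $R[t]/t^m$ is multiplicatively stable if and only if $m(m-1)=0$ in $R$. In codimension two there are unstable algebras that no torus detects.
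\end{abstract}
\maketitle

\section*{Introduction}

Let $R\to A\to C$ be maps of commutative ring spectra. The Loday construction $\L^R_X(A;C)$ on a pointed space $X$ is topological Hochschild homology when $X=S^1$. For $C=A$ and $X$ the torus $T^n$ it is the $n$-fold iterate of topological Hochschild homology, which receives the iterated trace map from algebraic K-theory. Calculations on spheres are much easier than on tori, and after one suspension $T^n$ becomes equivalent to the bouquet
\[ W_n=\bigvee_{k=1}^n\bigvee_{\binom nk}S^k. \]
This leads to two questions. For which algebras does torus homology \emph{split}, in the sense that the Loday constructions on $T^n$ and $W_n$ are equivalent as algebras? And which algebras are \emph{multiplicatively stable}, in the sense that the same holds for any two spaces with equivalent suspensions? Throughout, we ask the second question for finite connected complexes; see Remark \ref{rem:conn}.

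Dundas and Tenti \cite{DT} found the first unstable algebra, $\Q[t]/t^2$. Lindenstrauss and Richter \cite{LR} compared several notions of stability and showed that $\F_p[t]/t^2$ is unstable for odd $p$. Hedenlund, Klanderman, Lindenstrauss, Richter and Zou \cite[\S4]{HKLRZ} used tori of dimension at least $m$ to prove that $\Q[t]/t^m$ and $\Z[t]/t^m$ are unstable for all $m\geq2$, and that $\F_p[t]/t^m$ is unstable for $2\leq m<p$. In the other direction, commutative Hopf algebras are stable, by \cite{BRY} over a field and by \cite[Theorem 3.8]{HKLRZ} for spectra. This covers $\F_p[t]/t^{p^\ell}$, but no other exponent $m\geq p$. For $p\mid m$ there are calculations on spheres in \cite{BHLPRZ}, and Zha \cite{Zha} treats the stability of $H\F_p$.

We answer both questions. For connective ring spectra, and without finiteness assumptions on them, we prove a converse to the result on Hopf algebras: multiplicative stability holds if and only if the Loday construction on every finite connected complex admits a counital comultiplication (Theorem \ref{thm:stable}). We then show that with coefficients in $A$ the two-torus decides the splitting of all tori (Theorem \ref{thm:tori}). If $A$ is flat and of finite type over a Noetherian ring $R$, then its torus homology splits if and only if $A$ is a local complete intersection over $R$ and $\Omega^1_{A/R}$ admits a connection (Theorem \ref{thm:connection}).

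For a hypersurface $A=R[x_1,\ldots,x_n]/f$ over any commutative ring we settle both questions for all coefficients. In particular, $A$ is multiplicatively stable if and only if
\[ \partial_i\partial_jf\in(f,\partial_1f,\ldots,\partial_nf)\quad\text{for all } i,j \]
(Theorem \ref{thm:hyper}). Thus \emph{$\F_p[t]/t^m$ is multiplicatively stable if and only if $m\equiv0$ or $1$ modulo $p$}. For the remaining $m$ stability fails even additively, on the two-dimensional complex $T^2\vee S^1$.

These results suggest that splitting on tori might always imply stability. It does not. Over every $\F_p$ we construct a complete intersection of codimension two that splits on all tori and is not multiplicatively stable (Theorem \ref{thm:example}). We do not have a criterion for stability in terms of equations in codimension at least two.

Three ingredients are borrowed. The proof of Theorem \ref{thm:stable} uses James's reduced products \cite{James}. Connections appear because the Atiyah class is the Lie bracket of the derived loop group, an idea of Kapranov and Markarian \cite{Kap,Mar}, although we do not use their results. Our stability results for hypersurfaces rest on the known fact that Frobenius vanishes on the higher homotopy groups of a simplicial commutative $\F_p$-algebra; see \cite[\S11]{BS}.

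\subsection*{Content}
Section \ref{sec:conv} fixes conventions. The general criterion for stability is proved in Section \ref{sec:comult}, and Section \ref{sec:tori} treats tori. Truncated polynomial algebras and other hypersurfaces are the subject of Section \ref{sec:trunc}. Section \ref{sec:example} contains the example in codimension two.

\section{The Loday construction: conventions}\label{sec:conv}

Unless stated otherwise, $X$ and $Y$ are finite pointed CW complexes, or simplicial models for them, and $R\to A\to C$ are maps of connective commutative ring spectra. We identify rings with their Eilenberg--Mac Lane spectra. Smash products, and tensor products of simplicial objects, are derived.

Let $\cA_C$ be the $\infty$-category of augmented commutative $C$-algebras. Its zero object is $C$ and its coproduct is $\wedge_C$. We abbreviate
\[ \L_X=\L^R_X(A;C)=C\wedge_A(X\otimes_RA)\in\cA_C, \]
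and we write $\L^R_X(A)$ if $C=A$. Put $B=\L_{S^0}=C\wedge_RA$, and let $Z(D)$ be the pointed space $\Map_{\cA_C}(B,D)$. Then
\begin{equation}\label{eq:adj}
\Map_{\cA_C}(\L_X,D)\simeq\Map_*(X,Z(D)).
\end{equation}
So $X\mapsto\L_X$ preserves homotopy pushouts, and $\L_{X\vee Y}\simeq\L_X\wedge_C\L_Y$. We use the same symbol for a map of spaces and the induced map of algebras.

\begin{defn}
The pair $(A;C)$ is \emph{multiplicatively stable} if $\L_X\simeq\L_Y$ in $\cA_C$ whenever $X$ and $Y$ are connected and $\Sigma X\simeq\Sigma Y$. It \emph{splits on $T^n$} if $\L_{T^n}\simeq\L_{W_n}$ in $\cA_C$. If $C=A$ we attribute these properties to $A$.
\end{defn}

Both properties are preserved by base change in $C$. For connected $X$ we have $\pi_0\L_X=\pi_0C$. So if $C$ is an ordinary ring, every equivalence of $C$-algebras $\L_X\simeq\L_Y$ respects the augmentations.

\begin{rem}\label{rem:conn}
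Connectedness is not built into the definitions of \cite{LR,HKLRZ}, but without it even smooth algebras fail to be stable. The two choices of base component in $S^1\sqcup *$ give equivalent suspensions. Over a field $k$ the corresponding first homotopy groups are the left $A$-modules $\Omega^1_{A/k}\otimes_kA$ and $A\otimes_k\Omega^1_{A/k}$, which are not isomorphic for $A=k\times k[t]$.
\end{rem}

Let $Q(D)=C\wedge_DL_{D/C}$ be the topological Andr\'e--Quillen homology of $D\in\cA_C$. The functor $Q$ from $\cA_C$ to $C$-modules is a left adjoint. Hence $Q(\L_X)\simeq X\wedge Q(B)$, naturally in $X$.

\begin{lem}\label{lem:wh}
Let $X$ and $Y$ be connected. A map $g\colon\L_X\to\L_Y$ in $\cA_C$ is an equivalence if $Q(g)$ is one.
\end{lem}
\begin{proof}
The relative cotangent complex $L$ of $g$ is connective, and $C\wedge_{\L_Y}L$ is the cofiber of $Q(g)$, so it vanishes. Since $\pi_0\L_Y=\pi_0C$, the module $L$ has no lowest nonzero homotopy group, and $L\simeq0$. A map of connective $E_\infty$-rings that is an isomorphism on $\pi_0$ and has trivial cotangent complex is an equivalence \cite[Corollary 7.4.3.4]{HA}.
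\end{proof}

\section{Comultiplications and stability}\label{sec:comult}

\begin{defn}
A \emph{comultiplication} on $D\in\cA_C$ is a map $\psi\colon D\to D\wedge_CD$ in $\cA_C$ whose composites with the two projections to $D$ are homotopic to the identity. We ask neither for coassociativity nor for an antipode.
\end{defn}

The existence of a comultiplication passes to retracts, finite coproducts and base changes. The pinch map provides one on $\L_{\Sigma X}$. Given $\psi$ and maps $g,h\colon D\to D'$, we put $g+h=(g,h)\circ\psi$. Then $Q(g+h)=Q(g)+Q(h)$.

\begin{thm}\label{thm:stable}
The following are equivalent.
\begin{enumerate}
\item The pair $(A;C)$ is multiplicatively stable.
\item For every connected $X$ the algebra $\L_X$ admits a comultiplication.
\item For all connected $X,Y$ and every map $\phi\colon\Sigma Y\to\Sigma X$ there is a map $g\colon\L_Y\to\L_X$ in $\cA_C$ with $\Sigma Q(g)\simeq\phi\wedge Q(B)$.
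\end{enumerate}
\end{thm}

A comultiplication on $B$ induces one on every $\L_X$. So the theorem contains the stability of connective commutative Hopf algebra spectra on connected spaces. We first record a lemma that is also our main obstruction to stability.

\begin{lem}\label{lem:retract}
Let $X_1,\ldots,X_d$ be connected, and let $E$ be a subcomplex of $X_1\times\ldots\times X_d$ that contains $V=X_1\vee\ldots\vee X_d$. If $\L_E$ admits a comultiplication, then $i\colon\L_V\to\L_E$ has a retraction $r$ in $\cA_C$ with $Q(r)=\sum_jQ(\iota_j\pr_j)$, where $\iota_j\colon X_j\to V$ is the inclusion. In particular, $i$ is injective on homotopy groups.
\end{lem}
\begin{proof}
Use the comultiplication to form $r_0=\sum_j\iota_j\pr_j$, with any bracketing. Then $Q(r_0i)$ is the identity, so $r_0i$ is an equivalence by Lemma \ref{lem:wh}. Take $r=(r_0i)^{-1}r_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
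The implication (3)$\Rightarrow$(1) follows from Lemma \ref{lem:wh}.

\begin{proof}[Proof that (1) implies (2)]
We may assume that $X$ has one $0$-cell and that its other cells have dimensions between $c\geq1$ and $n$. We induct on $n-c$. If $n-c<0$, then $X$ is a point.

Let $X'$ be the $(n-1)$-skeleton of $X$, let $E$ be the $n$-skeleton of $X'\times X'$, and put $V=X'\vee X'$. The positive-dimensional cells of $E/V$ have dimensions between $2c$ and $n$. By induction, $\L_{X'}$ and $\L_{E/V}$ admit comultiplications. The sum of the two projections is a retraction of $\Sigma V\to\Sigma E$, and therefore $\Sigma E\simeq\Sigma(V\vee E/V)$. By (1),
\[ \L_E\simeq\L_{X'}\wedge_C\L_{X'}\wedge_C\L_{E/V}, \]
so $\L_E$ admits a comultiplication. Let $r\colon\L_E\to\L_V$ be the retraction from Lemma \ref{lem:retract}.

The $n$-skeleton of $X\times X$ is $E'=E\cup_V(X\vee X)$. Hence $r$ and the identity of $\L_{X\vee X}$ glue to a map $\rho\colon\L_{E'}\to\L_{X\vee X}$. The maps $Q(\rho)$ and $Q(\iota_1\pr_1)+Q(\iota_2\pr_2)$ agree on $E$ and on $X\vee X$. They agree on $E'$ as well, because $V\to E$ is stably split and so the Mayer--Vietoris sequence splits.

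Let $\Delta\colon X\to E'$ be a cellular approximation of the diagonal. The two components $g_1,g_2\colon\L_X\to\L_X$ of $\rho\Delta$ induce the identity on $Q$, so they are equivalences. Then $(g_1^{-1}\wedge g_2^{-1})\rho\Delta$ is a comultiplication.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
Call a stable map $\phi\colon\Sigma^\infty Y\to\Sigma^\infty X$ between connected complexes \emph{realizable} if $\phi\wedge Q(B)\simeq Q(g)$ for some $g\colon\L_Y\to\L_X$. Maps of spaces are realizable, and so are composites of realizable maps. Sums of realizable maps are realizable by (2), and inverses of realizable equivalences are realizable by Lemma \ref{lem:wh}. Inverting the shear map $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $X\vee X$ shows that negatives of realizable maps are realizable. From now on we omit $\Sigma^\infty$.

Let $F_j\subset X^j$ be the fat wedge. For a proper subset $S$ of $[j]=\{1,\ldots,j\}$, let $\pi_S\colon X^j\to F_j$ replace the coordinates outside $S$ by the basepoint. Consider the realizable map
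\[ \rho_j=\sum_{S\subsetneq[j]}(-1)^{j-|S|-1}\pi_S. \]
Stably, $X^j$ is the wedge of the smash powers $X^{\wedge S'}$ for $\emptyset\neq S'\subseteq[j]$, and $F_j$ consists of the summands with $S'\neq[j]$. The map $\pi_S$ projects onto the summands with $S'\subseteq S$. By inclusion--exclusion, $\rho_j$ is a retraction onto $F_j$. Together with the quotient map it gives a realizable equivalence $X^j\to F_j\vee X^{\wedge j}$. Inverting this, we obtain a realizable section $s_j\colon X^{\wedge j}\to X^j$.

Let $J_NX$ be the $N$th stage of the James construction $JX\simeq\Omega\Sigma X$ \cite{James}, and let $m_j\colon X^j\to J_jX\subset J_NX$ be the multiplication. The realizable map
\[ \Theta=(m_js_j)_j\colon\bigvee_{j=1}^NX^{\wedge j}\to J_NX \]
is a stable equivalence, since it induces the identity on the quotients $J_jX/J_{j-1}X=X^{\wedge j}$. Let $\ev\colon J_NX\to X$ be the stable map given by the evaluation $\Sigma\Omega\Sigma X\to\Sigma X$. The James equivalence is multiplicative, so $\ev\circ m_j=\pr_1+\ldots+\pr_j$. Hence $\ev\circ\Theta$ is realizable, and so is $\ev=(\ev\circ\Theta)\circ\Theta^{-1}$.

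Finally, the adjoint of $\phi\colon\Sigma Y\to\Sigma X$ factors through a map $\tilde\phi\colon Y\to J_NX$ for some $N$. The stable desuspension of $\phi$ is the realizable map $\ev\circ\tilde\phi$.
\end{proof}

\section{Splitting on tori}\label{sec:tori}

We write $\cH=\L_{S^1}$, $U=\L_{S^1\vee S^1}$ and $M=\L_{T^2}$. Thus $M$ is the cofiber in $\cA_C$ of the map $\cH\to U$ induced by the commutator. By \eqref{eq:adj} and the Yoneda lemma, this map is null if and only if $\pi_1Z(D)$ is abelian for all $D$. Equivalently, the pinch comultiplication on $\cH$ is cocommutative up to homotopy.

\begin{thm}\label{thm:tori}
For $C=A$ the following are equivalent.
\begin{enumerate}
\item $A$ splits on $T^n$ for all $n$.
\item $A$ splits on $T^n$ for some $n\geq2$.
\item The commutator $\cH\to U$ is null in $\cA_A$, that is, $\THH^R(A)$ is cocommutative up to homotopy.
\end{enumerate}
\end{thm}
\begin{proof}
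Assume (2). As $W_n$ is a suspension, $\L_{T^n}$ admits a comultiplication, and so does its retract $M$. By Lemma \ref{lem:retract} the map $U\to M$ has a retraction. This gives (3).

Assume (3). Then there is an equivalence $U\wedge_A\L_{S^2}\to M$ under $U$. Its restriction to $\L_{S^2}$ is a class $\sigma\in\pi_2Z(M)$. We may replace $\sigma$ by $\sigma-\iota_1\pr_1\sigma$: the class $\iota_1\pr_1\sigma$ comes from $U$, so this changes the equivalence by an automorphism of its source. Now $\pr_1\colon M\to\cH$ is null on $\L_{S^2}$ and on the second circle. We therefore obtain an equivalence of \emph{augmented $\cH$-algebras}
\[ \cH\wedge_A\L_{S^1\vee S^2}\simeq M. \]
The functors $K\mapsto\L_{S^1\times K}$ and $K\mapsto\cH\wedge_A\L_K$ from pointed complexes to $\cA_\cH$ preserve finite colimits. Tensoring the last equivalence in $\cA_\cH$ with a pointed complex $K$ thus gives
\begin{equation}\label{eq:susp}
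\L_{S^1\vee\Sigma K\vee\Sigma^2K}\simeq\L_{S^1\times\Sigma K}
\end{equation}
in $\cA_\cH$, and hence in $\cA_A$.

Since $C=A$, we have $\L_{S^1\times X}\simeq S^1\otimes_R\L_X$, and this object of $\cA_A$ depends only on $\L_X\in\cA_A$. So if $A$ splits on $T^n$, then \eqref{eq:susp} with $\Sigma K=W_n$ yields
\[ \L_{T^{n+1}}\simeq\L_{S^1\times W_n}\simeq\L_{S^1\vee W_n\vee\Sigma W_n}=\L_{W_{n+1}}. \]
This proves (1) by induction, and (1) trivially implies (2).
\end{proof}

\subsection{Equations on mapping spaces}
From now on $R\to A\to C$ are ordinary commutative rings, with $A=R[x_1,\ldots,x_n]/I$ and $\Omega=\Omega^1_{A/R}$. The forgetful functor from simplicial commutative $C$-algebras to $E_\infty$-algebras preserves homotopy colimits \cite[Proposition 25.1.2.2]{SAG}. So $\L_X$ is an augmented simplicial commutative $C$-algebra, and equivalences and null-homotopies constructed simplicially give ones in $\cA_C$. The simplicial analogue of \eqref{eq:adj} holds, with a space $Z^\Delta(D)$ in place of $Z(D)$.

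Let $D$ be an augmented simplicial commutative $C$-algebra with augmentation ideal $\fd$. The set $[X,\fd]$ of pointed homotopy classes is a non-unital commutative $C$-algebra. We write $x$ also for the image of $(x_1,\ldots,x_n)$ in $C^n$. For $f\in I$ and $\xi\in[X,\fd]^n$ we can then form $f(x+\xi)\in[X,\fd]$.

\begin{lem}\label{lem:eq}
Every map $\L_X\to D$ determines, naturally in $X$ and $D$, an element $\xi\in[X,\fd]^n$ with $f(x+\xi)=0$ for all $f\in I$. If $I$ is generated by a Koszul-regular sequence $f_1,\ldots,f_c$, then $Z^\Delta(D)$ is the homotopy fiber of
\[ \fd^n\to\fd^c,\qquad\xi\mapsto(f_l(x+\xi))_l, \]
and every solution $\xi\in[X,\fd]^n$ comes from a map $\L_X\to D$.
\end{lem}
\begin{proof}
The space of augmented maps from a polynomial algebra on $n$ generators to $D$ is $\fd^n$. For $f\in I$, the map $R[y]\to A$ with $y\mapsto f$ factors through $R$, which gives the first claim. In the Koszul-regular case, $A$ is the derived tensor product $R[x_1,\ldots,x_n]\otimes_{R[y_1,\ldots,y_c]}R$ with $y_l\mapsto f_l$, which gives the rest.
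\end{proof}

We call the solution attached to the identity of $\L_X$ \emph{tautological}. For $X=S^1$ it is $(dx_1,\ldots,dx_n)$, with entries in $\pi_1\cH=C\otimes_A\Omega$. As a module, the $d$-fold tensor power of $\cH$ has the $d$-fold tensor power of its augmentation ideal as a summand. Hence there is a projection
\begin{equation}\label{eq:proj}
\pi_d\L_{S^1\vee\ldots\vee S^1}\to(C\otimes_A\Omega)^{\otimes d}
\end{equation}
for a wedge of $d$ circles. It sends $dx^{(1)}_{i_1}\cdots dx^{(d)}_{i_d}$ to $dx_{i_1}\otimes\ldots\otimes dx_{i_d}$, where the superscripts label the circles.

If $H_*(X;\Z)$ is free, the K\"unneth theorem gives a multiplicative isomorphism
\[ [X,\fd]\cong\bigoplus_q\tilde H^q(X;\Z)\otimes\pi_q\fd. \]
For $X=T^d$ we can therefore write $\xi=\sum_S\xi_S$. Here $S$ runs over the nonempty subsets of $\{1,\ldots,d\}$, and $\xi_S$ is divisible by the product of the degree-one cohomology classes indexed by $S$. As $\xi_{S,i}\xi_{S,j}=0$, we can apply the first-order Taylor formula once for each $S$. The top component of $f(x+\xi)$ is then
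\begin{equation}\label{eq:taylor}
\sum_{\{S_1,\ldots,S_r\}}\ \sum_{i_1,\ldots,i_r}\partial_{i_1}\cdots\partial_{i_r}f(x)\;\xi_{S_1,i_1}\cdots\xi_{S_r,i_r},
\end{equation}
where the first sum is over the partitions of $\{1,\ldots,d\}$.

For $d=2$ and a suitable orientation of the top cell, a solution thus consists of $\alpha,\beta\in(\pi_1\fd)^n$ and $\eta\in(\pi_2\fd)^n$ such that, for all $f\in I$,
\begin{equation}\label{eq:T2}
\sum_k\partial_kf\,\alpha_k=\sum_k\partial_kf\,\beta_k=0,\qquad
\sum_k\partial_kf\,\eta_k+\sum_{i,j}\partial_i\partial_jf\,\alpha_i\beta_j=0.
\end{equation}

\subsection{Algebras of finite type}
A \emph{connection} on $\Omega$ is an $R$-linear map $\nabla\colon\Omega\to\Omega\otimes_A\Omega$ with $\nabla(a\omega)=da\otimes\omega+a\nabla\omega$. It need not be flat. Put $\Hess f=\sum_{i,j}\partial_i\partial_jf\,dx_i\otimes dx_j$. A connection amounts to elements $\Gamma_k=\nabla(dx_k)$ of $\Omega\otimes_A\Omega$ with
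\begin{equation}\label{eq:conn}
\sum_k\partial_kf\,\Gamma_k+\Hess f=0\quad\text{for all }f\in I,
\end{equation}
and it suffices to check this on generators of $I$.

\begin{thm}\label{thm:connection}
Let $R$ be Noetherian and let $A$ be a flat $R$-algebra of finite type. The following are equivalent.
\begin{enumerate}
\item $A$ splits on $T^n$ for all $n$.
\item $\L^R_{T^2}(A)\simeq\L^R_{S^1\vee S^1\vee S^2}(A)$ as $A$-modules.
\item The fibers of $R\to A$ are local complete intersections, and $\Omega$ admits a connection.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2).

\smallskip
\emph{(2) gives a connection.} Let $C=A$, and let $F$ be the cofiber of the map of $U$-modules $U\to M$. Then $A\otimes_UF$ is the cofiber of $A\to\L_{S^2}$, whose homotopy groups vanish below degree two and whose $\pi_2$ is $\Omega$. Since $\pi_0U=A$, the same is true of $F$. The two projections of the torus show that $\pi_1U=\Omega\oplus\Omega$ injects into $\pi_1M$. So we have an exact sequence of finitely generated $A$-modules
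\begin{equation}\label{eq:pi2}
\pi_2U\to\pi_2M\to\Omega\to0.
\end{equation}
The same argument for the bouquet gives $\pi_2\L_{W_2}\cong\pi_2U\oplus\Omega$. By (2), $\pi_2M\cong\pi_2U\oplus\Omega$.

Let $N$ be the image of $\pi_2U$ in $\pi_2M$. For a maximal ideal $\fm$ and $j\geq1$, comparing lengths shows that the surjection $\pi_2U/\fm^j\pi_2U\to N/\fm^jN$ is bijective. By Krull's intersection theorem, \eqref{eq:pi2} is short exact. A short exact sequence of finitely generated modules over a commutative Noetherian ring splits if its middle term is isomorphic to the sum of the outer terms \cite{Miy}. Composing a splitting with \eqref{eq:proj} gives an $A$-linear map $\pi_2M\to\Omega\otimes_A\Omega$. Applied to \eqref{eq:T2} for the tautological solution, it yields \eqref{eq:conn}.

\smallskip
\emph{(2) gives complete intersections.} Let $C=k$ be the residue field at a prime $\mathfrak p$ of $A$, and let $\mathcal O$ be the localization of $k\otimes_RA$ at the kernel of its augmentation. By flatness, $\pi_*\cH=\Tor^{\mathcal O}_*(k,k)$. Filter $U$ by its connective covers and tensor over $U$ with $M$. This gives a first quadrant spectral sequence
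\[ E^2_{s,t}=\pi_s\L_{S^2}\otimes_k\pi_tU\Rightarrow\pi_{s+t}M \]
with edge map $\pi_*U\to\pi_*M$. Its $E^2$-term is $\pi_*\L_{W_2}$, which is finite-dimensional in each degree. By (2) the spectral sequence collapses, so $\pi_*U\to\pi_*M$ is injective.

The pinch map $S^1\to S^1\vee S^1$ and its opposite become homotopic in $T^2$. Hence the coproduct on $\Tor^{\mathcal O}_*(k,k)$ is cocommutative. This coproduct is dual to the Yoneda product, so $\Ext_{\mathcal O}^*(k,k)$ is graded commutative, and all brackets vanish in the homotopy Lie algebra of $\mathcal O$. An infinite-dimensional homotopy Lie algebra of a Noetherian local ring has nonzero brackets \cite{FHT}, and a finite-dimensional one belongs to a complete intersection \cite{Gul}. So $\mathcal O$ is a complete intersection. This property is invariant under extension of the ground field, so the fiber of $R\to A$ is a complete intersection at $\mathfrak p$.

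\smallskip
\emph{(3) implies (1).} Assume first that $I$ is generated by a Koszul-regular sequence $f_1,\ldots,f_c$. We claim that $\pi_1Z^\Delta(D)$ is abelian for all $C$ and $D$. Let $a,b\in\pi_1Z^\Delta(D)$ have images $\alpha,\beta\in(\pi_1\fd)^n$. These satisfy the linear equations in \eqref{eq:T2}. So $dx_i\otimes dx_j\mapsto\alpha_i\beta_j$ defines an $A$-linear map $\Omega\otimes_A\Omega\to\pi_2\fd$. Let $\eta_k$ be the image of $\Gamma_k$. By \eqref{eq:conn}, the triple $(\alpha,\beta,\eta)$ solves \eqref{eq:T2}.

Lemma \ref{lem:eq} now provides a map $T^2\to Z^\Delta(D)$, and hence commuting classes $a',b'$ with images $\alpha,\beta$. They differ from $a,b$ by elements in the image of the boundary map $(\pi_2\fd)^c\to\pi_1Z^\Delta(D)$. This image is central, so $a$ and $b$ commute.

In general, (3) says that $R\to A$ is syntomic. By \cite[Tag 07CG]{Stacks} there is then a smooth map of $R$-algebras $A\to A'$ with a retraction, such that $A'$ is a global complete intersection relative to $R$. In particular, $A'$ is presented by a Koszul-regular sequence. The module $\Omega^1_{A'/R}$ is the sum of $A'\otimes_A\Omega$ and a projective module, so it admits a connection. With coefficients $C=A$, the space $Z^\Delta(D)$ for $A$ is a retract of the one for $A'$, and so its fundamental group is abelian. Taking $D=U$ shows that the commutator $\cH\to U$ is null, and Theorem \ref{thm:tori} gives (1).
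\end{proof}

\section{Truncated polynomial algebras and hypersurfaces}\label{sec:trunc}

Let $R$ be any commutative ring, let $f\in R[x_1,\ldots,x_n]$ be a non-zero-divisor, and put $A=R[x_1,\ldots,x_n]/f$. For a commutative $A$-algebra $C$, let $\fj\subset C$ be the ideal generated by $\partial_1f,\ldots,\partial_nf$. For a multi-index $\nu$ we write $\partial^\nu f$ for the ordinary iterated partial derivative, and also for its image in $C$.

\begin{thm}\label{thm:hyper}
In this situation the following hold.
\begin{enumerate}
\item The pair $(A;C)$ splits on $T^d$ if and only if $\partial^\nu f\in\fj$ for $2\leq|\nu|\leq d$.
\item The pair $(A;C)$ is multiplicatively stable if and only if $\partial^\nu f\in\fj$ for all $|\nu|\geq2$.
\item The algebra $A$ is multiplicatively stable if and only if it splits on $T^2$, and this happens if and only if $\partial_i\partial_jf\in(f,\partial_1f,\ldots,\partial_nf)$ for all $i,j$.
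\end{enumerate}
\end{thm}

Before giving the proof we specialize to $f=t^m$.

\begin{cor}\label{cor:trunc}
Let $m\geq2$.
\begin{enumerate}
\item The $R$-algebra $R[t]/t^m$ is multiplicatively stable if and only if $m(m-1)=0$ in $R$. Otherwise it splits on no torus of dimension at least two.
\item The pair $(R[t]/t^m;R)$ splits on $T^d$ if and only if $d<m$ or $m!=0$ in $R$.
\end{enumerate}
\end{cor}
\begin{proof}
The element $m(m-1)t^{m-2}$ lies in $(t^m,mt^{m-1})$ only if it is zero. This gives (1). For $C=R$ we have $\fj=0$, and the only derivative of $t^m$ that can be nonzero at $t=0$ is the $m$th one, which is $m!$. This gives (2).
\end{proof}

Thus $\F_2[t]/t^m$ and $\F_p[t]/t^{p+1}$ are always multiplicatively stable. For odd $p$ the algebra $\F_p[t]/t^{p+2}$ is not, although with coefficients in $\F_p$ it splits on every torus.

\subsection{Proof of Theorem \ref{thm:hyper}}
The following lemma lets us replace the Taylor coefficients of $f$ by ordinary derivatives.

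\begin{lem}\label{lem:div}
Let $X$ be connected, let $\fd$ be a non-unital simplicial commutative ring, and let $\xi\in[X,\fd]$. Then $\xi^j\in j!\,[X,\fd]$ for all $j\geq1$.
\end{lem}
\begin{proof}
The universal example is $\fd=\Sym^{>0}(\tilde\Z[X])$, where $\tilde\Z[X]$ is the reduced free simplicial abelian group on $X$. So we may assume that $\fd$ is degreewise torsion-free and $\pi_0\fd=0$. Put $E=[X,\fd]$.

Let $p$ be a prime. The Frobenius of $\fd/p$ is a map of simplicial $\F_p$-vector spaces. It vanishes on $\pi_q$ for $q\geq1$, because the $p$th power of a pointed map $S^q\to\fd/p$ factors through the null-homotopic diagonal $S^q\to(S^q)^{\wedge p}$. As $\pi_0=0$, the Frobenius is null-homotopic. The sequence $E\xrightarrow{p}E\to[X,\fd/p]$ is exact, so for every $\xi\in E$ there is a $\zeta\in E$ with $\xi^p=p\zeta$.

We show by induction on $j$ that $\xi^j\in p^{v_p(j!)}E$ for all $\xi\in E$. This is clear for $j<p$. If $j=pq+r$ with $q\geq1$ and $0\leq r<p$, then $\xi^j=p^q\xi^r\zeta^q$ and $v_p(j!)=q+v_p(q!)$, so the inductive hypothesis for $\zeta^q$ applies. Since $aE\cap bE=abE$ for coprime integers $a,b$, the lemma follows.
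\end{proof}

Let $L$ be the complex $C\to C^n$, $1\mapsto(\partial_if)_i$, in degrees $1$ and $0$. Symmetric algebras are derived. We use the d\'ecalage equivalences
\begin{equation}\label{eq:dec}
\Sym^j(N[1])\simeq\Lambda^j(N)[j],\qquad\Sym^j(N[2])\simeq\Gamma^j(N)[2j]
\end{equation}
for simplicial modules $N$. They are compatible with products \cite[I.4.3.2]{Ill}.

\begin{prop}\label{prop:linear}
Let $X$ be connected and $1\leq d\leq\infty$. Assume that all products of more than $d$ elements vanish in $[X,\fd]$ for every $\fd$, and that $\partial^\nu f\in\fj$ for $2\leq|\nu|\leq d$. Then there is an equivalence of augmented simplicial commutative $C$-algebras
\[ \L_X\simeq\Sym_C(\tilde\Z[X]\otimes L). \]
\end{prop}
\begin{proof}
Let $F=\Sym_C(\tilde\Z[X]\otimes C^n)$, and let $\epsilon_1,\ldots,\epsilon_n$ be the tautological maps from $X$ to its weight one part. By Lemma \ref{lem:eq}, $\L_X$ is the cofiber of the map
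\[ \phi\colon\Sym_C(\tilde\Z[X]\otimes C)\to F \]
classified by $f(x+\epsilon)$. By Lemma \ref{lem:div} we can write $\epsilon^\nu=\nu!\,\gamma_\nu$ up to homotopy. After projecting, we may assume that $\gamma_\nu$ maps $X$ to the part of weight $|\nu|$. The coefficient of $\epsilon^\nu$ in $f(x+\epsilon)$, multiplied by $\nu!$, is $\partial^\nu f$. For $2\leq|\nu|\leq\min(d,\deg f)$ write $\partial^\nu f=\sum_ic_{i\nu}\partial_if$. Summing over these $\nu$, we obtain
\[ f(x+\epsilon)\simeq\sum_i\partial_if\,\epsilon_i+\sum_\nu\partial^\nu f\,\gamma_\nu=\sum_i\partial_if\cdot\Big(\epsilon_i+\sum_\nu c_{i\nu}\gamma_\nu\Big). \]

Let $\theta$ be the endomorphism of $F$ that sends $\epsilon_i$ to $\epsilon_i+\sum_\nu c_{i\nu}\gamma_\nu$. It preserves the decreasing weight filtration and induces the identity on the associated graded. By \eqref{eq:dec} the part of weight $j$ has no homotopy below degree $j$, so $\theta$ is an equivalence. We have shown that $\phi\simeq\theta\phi_1$, where $\phi_1$ is classified by the linear expression $\sum_i\partial_if\,\epsilon_i$. The cofiber of $\phi_1$ is $\Sym_C(\tilde\Z[X]\otimes L)$.
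\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
The homotopy type of $\tilde\Z[X]$ depends only on $\Sigma X$. Products of more than $d$ elements vanish in $[T^d,\fd]$, and all products vanish in $[W_d,\fd]$. So Proposition \ref{prop:linear} shows that the conditions in (1) and (2) are sufficient.

Conversely, assume that $(A;C)$ splits on $T^d$ and that the condition in (1) fails. After base change to $C/\fj$ we may assume $\fj=0$, so that $C\otimes_A\Omega=C^n$. Let $e$ be the smallest order of a derivative of $f$ that is nonzero in $C$. Then $2\leq e\leq d$. The algebra $\L_{T^e}$ is a retract of $\L_{T^d}\simeq\L_{W_d}$, so it admits a comultiplication. By Lemma \ref{lem:retract}, the map $\pi_e\L_{S^1\vee\ldots\vee S^1}\to\pi_e\L_{T^e}$ is injective.

Apply \eqref{eq:taylor} to the tautological solution on $T^e$. Only the partition into singletons contributes. Hence the class
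\[ \sum_{i_1,\ldots,i_e}\partial_{i_1}\cdots\partial_{i_e}f\;dx^{(1)}_{i_1}\cdots dx^{(e)}_{i_e} \]
maps to zero in $\pi_e\L_{T^e}$. Its image under \eqref{eq:proj} is nonzero, which is a contradiction. This proves (1), and (2) follows because stability implies splitting on all tori.

If $(f,\partial_1f,\ldots,\partial_nf)$ contains the second derivatives of $f$, then this ideal is closed under all $\partial_i$, and so it contains all derivatives. Thus (3) follows from (1) and (2).
\end{proof}

\subsection{Additive stability}
For truncated polynomial algebras over a field, the weakest notion of stability turns out to agree with the multiplicative one.

\begin{prop}\label{prop:additive}
Let $k$ be a field and let $A=k[t]/f$ with $f\neq0$ and $f''\notin(f,f')$. Then
\[ \dim_k\pi_3\L^k_{T^2\vee S^1}(A)<\dim_k\pi_3\L^k_{W_2\vee S^1}(A). \]
In particular, this holds for $f=t^m$ whenever $m(m-1)\neq0$ in $k$.
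\end{prop}
\begin{proof}
Let $C=A$ and $V=S^1\vee S^1\vee S^1$. Proposition \ref{prop:linear} with $d=1$ gives $\L_{S^j}\simeq\Sym_A(L[j])$ for $j\geq1$. So $\L_{T^2\vee S^1}$ is the cofiber of a map $\Sym_A(L[1])\to\L_V$. Filtering by the number of generators from the cone on $L[1]$ gives an exhaustive increasing filtration. It starts with $\L_V$ and has quotients $\L_V\otimes_A\Sym^j_A(L[2])$ for $j\geq0$. The direct sum of these quotients is $\L_{W_2\vee S^1}$, whose homotopy groups are finite-dimensional.

It therefore suffices to show that $\pi_3\L_V\to\pi_3\L_{T^2\vee S^1}$ is not injective. The class $f''\,dt^{(1)}dt^{(2)}dt^{(3)}$ is nonzero, since \eqref{eq:proj} sends it to $f''\in\Omega^{\otimes3}\cong k[t]/(f,f')$. By \eqref{eq:T2} its image is $-f'\eta\,dt^{(3)}$, and this vanishes because $f'\,dt^{(3)}=0$.
\end{proof}

\section{An unstable algebra that splits on all tori}\label{sec:example}

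Theorem \ref{thm:hyper}(3) does not extend to two equations.

\begin{thm}\label{thm:example}
For every prime $p$ there is a quotient $A$ of a finitely generated polynomial algebra over $\F_p$ by a regular sequence of length two, such that $A$ splits on all tori and is not multiplicatively stable.
\end{thm}

We look for an expression that is nonzero in a divided power of a module and whose derivatives vanish in the tensor powers. Let $K_0=\F_p[a_1,a_2,a_3]/(a_1^p,a_2^p,a_3^p)$, with maximal ideal $\mathfrak n$, and consider the subring
\[ K=K_0\oplus\lambda\mathfrak n\subset K_0[\lambda]/\lambda^2. \]
Note that $\lambda\notin K$. In $K[x_1,x_2,x_3]$ we put
\[ w=a_1x_1+a_2x_2+a_3x_3,\qquad q=\sum_{|\nu|=p,\ \text{all }\nu_i<p}\frac{\lambda a^\nu}{\nu!}\,x^\nu. \]
Since $a_i^p=0$, we have $\partial_iq=\lambda a_iw^{p-1}/(p-1)!=-\lambda a_iw^{p-1}$. Therefore
\begin{equation}\label{eq:dq}
dq=-(\lambda w^{p-1})\,dw,\qquad\Hess q=w^{p-2}\Big(\sum_i\lambda a_i\,dx_i\Big)\otimes dw,
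\end{equation}
and the expressions in parentheses have coefficients in $K$.

\begin{lem}\label{lem:gamma}
Let $N$ be the $K$-module with generators $e_1,e_2,e_3$ and the single relation $w(e)=0$. Then $q(e)\neq0$ in $\Gamma^p_K(N)$.
\end{lem}
\begin{proof}
Write $w$ for $w(e)$ in the divided power algebra $\Gamma_K(K^3)$, which we embed into the one over $K_0[\lambda]/\lambda^2$. There $q(e)=\lambda\gamma_p(w)$. The module $\Gamma^p_K(N)$ is the quotient of $\Gamma^p_K(K^3)$ by the multiples of $w$ and of $\gamma_p(w)$.

Suppose that $\lambda\gamma_p(w)=wG+c\gamma_p(w)$ with $c\in K$. We have $w^p=0$, and $w^{p-1}\gamma_p(w)$ is a unit multiple of $\gamma_{2p-1}(w)$. Multiplying by $w^{p-1}$ thus gives $(\lambda-c)\gamma_{2p-1}(w)=0$. One coefficient of $\gamma_{2p-1}(w)$ is $a_1^{p-1}a_2^{p-1}a_3\neq0$. Writing $c=c_0+\lambda c_1$ with $c_1\in\mathfrak n$, we obtain $(1-c_1)a_1^{p-1}a_2^{p-1}a_3=0$. This is impossible, as $1-c_1$ is a unit.
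\end{proof}

Choose a presentation $K=\F_p[u_1,\ldots,u_6]/(h_1,\ldots,h_l)$ with $u_i\mapsto a_i$ and $u_{i+3}\mapsto\lambda a_i$ for $i\leq3$, and with all $h_j\neq0$. Lift the coefficients of $q$ to obtain $\tilde q(u,x)\in\F_p[u,x]$. Write $u^p=(u_1^p,\ldots,u_6^p)$ and define
\begin{gather*}
A=\F_p[u_1,\ldots,u_6,x_1,x_2,x_3,s,z_1,\ldots,z_l]/(f_1,f_2),\\
f_1=u_1^px_1+u_2^px_2+u_3^px_3,\qquad f_2=s\,\tilde q(u^p,x)+\sum_jh_j(u^p)z_j.
\end{gather*}
The polynomial $f_1$ is irreducible. It does not divide the coefficient $h_1(u^p)$ of $z_1$, so it does not divide $f_2$. Hence $f_1,f_2$ is a regular sequence. Let
\[ C=\F_p[u_1,\ldots,u_6]/(h_1(u^p),\ldots,h_l(u^p)). \]
This is an $A$-algebra via $x_i,s,z_j\mapsto0$, and a nonzero free $K$-module via $u_i\mapsto u_i^p$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
We first construct a connection on $\Omega$. We have $\Hess f_1=0$ and
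\[ \Hess f_2=ds\otimes d\tilde q+d\tilde q\otimes ds+s\Hess\tilde q, \]
where $\tilde q$ stands for $\tilde q(u^p,x)$. Modulo the elements $h_j(u^p)$, the algebra $A$ is a $K$-algebra in which $f_1$ is $w$ and $\tilde q$ is $q$. Since $df_1=0$ in $\Omega$, equation \eqref{eq:dq} shows that
\[ \Hess f_2=-\sum_jh_j(u^p)\Gamma_j\quad\text{for suitable }\Gamma_j\in\Omega\otimes_A\Omega. \]
Put $\nabla(dz_j)=\Gamma_j$, and let $\nabla$ vanish on the differentials of the other variables. Then \eqref{eq:conn} holds for $f_1$ and $f_2$. By Theorem \ref{thm:connection}, $A$ splits on all tori.

Now take coefficients in $C$. We show that
\begin{equation}\label{eq:noninj}
\pi_{2p+1}\L_{S^1\vee\CP^p}\to\pi_{2p+1}\L_{S^1\times\CP^p}
\end{equation}
is not injective. By Lemma \ref{lem:retract} and Theorem \ref{thm:stable}, this implies that $(A;C)$, and hence $A$, is not multiplicatively stable.

For connected $X$, Lemma \ref{lem:div} shows that $p$th powers vanish in the $\F_p$-algebra $[X,\fd]$. So the increments of the variables $u_i$ drop out of the equations of Lemma \ref{lem:eq}. Those of the $z_j$ drop out as well, because $h_j(u^p)=0$ in $C$. If $\epsilon_i$ and $\sigma$ denote the increments of $x_i$ and $s$, the equations become
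\begin{equation}\label{eq:ex}
w(\epsilon)=0,\qquad\sigma\,q(\epsilon)=0.
\end{equation}

Let $y\in H^1(S^1)$ and $v\in H^2(\CP^p)$ be generators. The tautological solution on $S^1\times\CP^p$ has the form
\[ \epsilon_i=y\,b_i'+v\,b_i+\ldots,\qquad\sigma=y\,\tau'+v\,\tau+\ldots, \]
where the omitted terms involve products of at least two of the classes $y$ and $v$. By naturality, $b_i'$ and $\tau'$ come from $\pi_1\L_{S^1}$, while $b_i$ and $\tau$ come from $\pi_2\L_{\CP^p}$. The polynomial $\sigma q(\epsilon)$ is homogeneous of degree $p+1$, and $yv^p$ is the only nonzero monomial of length at least $p+1$. So the second equation in \eqref{eq:ex} says that
\[ \omega=\tau'q(b)+\tau\sum_i\partial_iq(b)\,b_i'\ \in\pi_{2p+1}\L_{S^1\vee\CP^p} \]
lies in the kernel of \eqref{eq:noninj}.

It remains to see that $\omega\neq0$. Let $N_C$ be the $C$-module with generators $e_1,e_2,e_3$ and relation $w(e)=0$, and put
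\[ D=\Sym_C(C[1]\oplus N_C[2]). \]
Let $e_0\in\pi_1D$ be the generator. On $S^1$ the equations \eqref{eq:ex} have the solution $\epsilon=0$, $\sigma=y\,e_0$. On $\CP^p$ they have the solution $\epsilon_i=v\,e_i$, $\sigma=0$. By Lemma \ref{lem:eq} these solutions come from a map $\L_{S^1\vee\CP^p}\to D$, which sends $\omega$ to $e_0\,q(e)$. By \eqref{eq:dec}, this class lies in the summand
\[ e_0\cdot\Gamma^p_C(N_C)\cong C\otimes_K\Gamma^p_K(N) \]
of $\pi_{2p+1}D$. It is nonzero by Lemma \ref{lem:gamma}, since $C$ is free over $K$.
\end{proof}

\begin{thebibliography}{BHLPRZ}

\bibitem[BRY]{BRY} Y.~Berest, A.~C.~Ramadoss, W.-K.~Yeung, \emph{Representation homology of topological spaces}, arXiv:1703.03505.

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[BHLPRZ]{BHLPRZ} I.~Bobkova, E.~H\"oning, A.~Lindenstrauss, K.~Poirier, B.~Richter, I.~Zakharevich, \emph{Splittings and calculational techniques for higher THH}, arXiv:1808.05440.

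\bibitem[DT]{DT} B.~I.~Dundas, A.~Tenti, \emph{Higher Hochschild homology is not a stable invariant}, arXiv:1612.05175.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Growth and Lie brackets in the homotopy Lie algebra}, Homology Homotopy Appl. 4(2) (2002), 219--225.

\bibitem[Gu]{Gul} T.~H.~Gulliksen, \emph{A homological characterization of local complete intersections}, Compositio Math. 23 (1971), 251--255.

\bibitem[HKLRZ]{HKLRZ} A.~Hedenlund, S.~Klanderman, A.~Lindenstrauss, B.~Richter, F.~Zou, \emph{Loday constructions on twisted products and on tori}, arXiv:2002.00715.

\bibitem[Il]{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ja]{James} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955), 170--197.

\bibitem[Ka]{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

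\bibitem[LR]{LR} A.~Lindenstrauss, B.~Richter, \emph{Stability of Loday constructions}, arXiv:1905.05619.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[Ma]{Mar} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. 79 (2009), 129--143.

\bibitem[Mi]{Miy} T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. 7 (1967), 65--69.

\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Zh]{Zha} J.~Zha, \emph{Stability of the Loday construction for $H\F_p$}, arXiv:2612.22119.

\end{thebibliography}
\end{document}
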